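\documentclass[epj]{svjour}
\usepackage{amsmath}
\onecolumn

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Bounds on the radiative decays $\phi\to\gamma a_0/f_0$ for $K\bar K$ molecules of finite size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
We derive two-sided bounds on the kaon-loop width $\phi\to\gamma S$ for a scalar $K\bar K$ molecule. They hold to all orders in the range of the force and require no model for the form factor. The finite size of a normalized molecule is found to increase the width: the point-like formula with Weinberg's coupling is a lower bound, and the same formula with the true coupling is an upper bound. For a binding energy of 10 MeV this is proved for every attractive potential of range up to 1.7 fm, with or without a repulsive core, and for every superposition of attractive Yukawa forces down to the two-pion threshold. The leading range correction is confined to an optimal interval fixed by the effective range. More than half of the lower bound survives a direct $\phi\gamma S$ coupling of any strength. We also give bounds for relativistic kaons and for scalars of finite width.
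}
\maketitle

\section{Introduction}

The decays $\phi\to\gamma a_0(980)$ and $\phi\to\gamma f_0(980)$ were proposed long ago as a test of the structure of the light scalars \cite{AI}. They are generally agreed to proceed mainly through a loop of charged kaons. The disputed question is how this loop changes if the scalar $S$ is an extended $K\bar K$ molecule.

Refs.~\cite{CIK,AGS} found a strong suppression, while calculations with dynamically generated scalars did not \cite{Oset,Markushin,Oller}. Kalashnikova et al.~\cite{KKN} traced the suppression to the use of a wave function in place of a vertex. They showed that the point-like amplitude is recovered when the inverse range $\beta$ of the force is much larger than the kaon momenta. At finite $\beta$ they examined one form factor, a monopole, which reduces the loop moderately. Achasov and Kiselev objected that the real part of the loop comes from highly virtual kaons \cite{AK}; see Ref.~\cite{Comment} for the answer. Later work includes a covariant molecular model \cite{Branz} and dispersive analyses of the measured spectra for given hadronic input \cite{Moussallam,Hoid}. In the recent review \cite{GHN} the smallness of the finite-size effect is still based on the calculation of Ref.~\cite{KKN}. To our knowledge, neither the sign of this effect nor a bound on it has been established for a general binding force.

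The purpose of this paper is to establish both. A finite range removes part of the wave function at short distances, and the normalization then raises its tail. The two effects are of the same order. We prove that the second one prevails, so that
\be
\Gamma_{\rm pt}(g_0)\le\Gamma(\phi\to\gamma S)\le\Gamma_{\rm pt}(g_S)
\label{main}
\ee
under explicit conditions on the force. Here $\Gamma_{\rm pt}(g)$ is the point-like width for an $SK^+K^-$ coupling $g$, $g_0$ is the coupling of a zero-range molecule of the same mass, and $g_S$ is the actual coupling.

\section{Point--like molecules}

We take the scalar to be stable and defer its width to the appendix. As in Refs.~\cite{CIK,KKN}, isospin breaking and Coulomb forces are neglected, and the kaons interact in the $P$ wave only through the $\phi$. With $m$ the kaon mass, $a=m_\phi^2/m^2>4$, $b=m_S^2/m^2<4$ and $\omega$ the photon energy, the point-like width is \cite{AI,CIK,KKN}
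\be
\Gamma_{\rm pt}(g)=\frac{\alpha g^2g_\phi^2\,\omega}{48\pi^4m_\phi^2}\,|(a-b)I(a,b)|^2,
\label{width}
\ee
\be
(a-b)^2I(a,b)=\frac{a-b}{2}+2(\theta_b^2-\theta_a^2)+a(\theta_b\cot\theta_b-\theta_a\cot\theta_a).
\label{I}
\ee
The angles are defined by $s=4\sin^2\theta_s$. Above threshold $\theta_s=\pi/2+i\ell$, with $s=4\cosh^2\ell$.

Near threshold we use $p^2=m(m_\phi-2m)$ and $\kappa^2=m(2m-m_S)$. To leading order $a-b=4(\kappa^2+p^2)/m^2$ and \cite{KKN}
\be
I=\frac{\pi m}{24}F,\qquad
F\equiv F(\kappa)=\frac{\kappa-2ip}{(\kappa-ip)^2}=\frac{\kappa(\kappa^2+3p^2)+2ip^3}{(\kappa^2+p^2)^2}\equiv F_1+iF_2 .
\label{F}
\ee
If the $K^+K^-$ component has probability $P$, the zero-range coupling is \cite{Weinberg}
\be
\frac{g_0^2}{4\pi}=32Pm\kappa ,
\label{g0}
\ee
and we write $\Gamma_0=\Gamma_{\rm pt}(g_0)$.

All numbers below follow by substitution in closed formulae. Unless stated otherwise, they refer to
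\be
m=495\ {\rm MeV},\quad m_\phi=1020\ {\rm MeV},\quad m_S=980\ {\rm MeV},\quad g_\phi=4.5,
\label{ref}
\ee
so that $\kappa=70.4$ MeV and $p^2=3\kappa^2$. A pure molecule of definite isospin has $P=1/2$ and $\Gamma_0=0.60$ keV. (The value 1.1 keV in Ref.~\cite{KKN} was obtained with the coupling (\ref{g0}) at $P=1$.) The ratio $\Gamma/\Gamma_0$ does not depend on $P$.

\section{Introducing an arbitrary wave function}

Let $v(r)$ be the reduced radial wave function of the molecule, scaled so that $v\to e^{-\kappa r}$ at large $r$, and let $\chi(k)$ be the Fourier transform of $v/(4\pi r)$. The vertex is $g_SG(k)$, where $G=(k^2+\kappa^2)\chi$ equals unity at $k^2=-\kappa^2$. Thus $g_S$ is the coupling at the pole. It is proportional to the coefficient of the tail of the normalized wave function, which gives
\be
\xi\equiv\frac{g_S}{g_0}=\left(2\kappa\int_0^\infty v^2dr\right)^{-1/2}.
\label{xi}
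\ee
We also allow for a real form factor $f(k)$ at the $\phi K\bar K$ vertex, with $f(p)=1$.

The photon is emitted from a kaon line, from the $\phi$ vertex or from the $S$ vertex. We take this gauge-invariant set of graphs from Refs.~\cite{CIK,Markushin,KKN}. The photon momentum is of order $p^2/m$, so it drops out of the integrands at leading nonrelativistic order. The function $I$ is then replaced by $I_v$, where
\be
(a-b)I_v=\frac{2\pi^2}{3m}\int\frac{d^3k}{(2\pi)^3}
\left\{\frac{2k^2fG}{(k^2-p^2-i0)(k^2+\kappa^2)}-\frac{(3f+kf')G}{k^2+\kappa^2}-\frac{kfG'}{k^2-p^2-i0}\right\}.
\ee
In terms of $\chi$ the braces equal
$$
-\frac{1}{k^2}(k^3f\chi)'-(\kappa^2+p^2)\frac{kf\chi'}{k^2-p^2-i0}.
$$
The first term integrates to zero if $kfG\to0$ at large $k$; other vertices are understood as limits. We integrate the second term by parts and use Parseval's identity to obtain
\be
I_v=\frac{\pi m}{24}\int_0^\infty v(r)K(r)\,dr,\qquad
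K(r)=-4\pi r^2\frac{d}{dr}\int\frac{d^3k}{(2\pi)^3}\frac{f(k)e^{i{\bf k}\cdot{\bf r}}}{k^2-p^2-i0}.
\label{overlap}
\ee
This is the $E1$ matrix element in Siegert's form \cite{Siegert} between the molecule and the outgoing $P$ wave generated by the $\phi$.

Until further notice $f=1$, and then $K=K_0\equiv(1-ipr)e^{ipr}$. For $v=e^{-\kappa r}$ Eq.~(\ref{overlap}) reproduces Eq.~(\ref{F}). Since $K_0(0)=1$ and $K_0'=p^2re^{ipr}$, we have at all distances
\be
\re K_0\le1+\frac{p^2r^2}{2},\qquad \im K_0\le\frac{p^3r^3}{3}.
\label{Kb}
\ee
With $w=e^{-\kappa r}-v$, the width becomes
\be
\frac{\Gamma}{\Gamma_0}=\xi^2\left|1-\frac WF\right|^2,\qquad W=\int_0^\infty wK_0\,dr .
\label{ratio}
\ee

The property of the wave function which we need is that
\be
h(r)\equiv e^{\kappa r}v(r)\quad\mbox{is non-negative and non-decreasing.}
\label{mono}
\ee
To see when it holds, write the Schr\"odinger equation as
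\be
(e^{-2\kappa r}h')'=m\,e^{-\kappa r}(\hat Vv)(r).
\label{Sch}
\ee
Consider the ground state of a local potential which is attractive beyond some radius and repulsive inside it. That radius may be zero. The function $e^{-2\kappa r}h'$ starts from $v'(0)\ge0$, grows in the core and then decreases to zero at infinity. It is therefore never negative, and (\ref{mono}) follows. The same reasoning covers an attractive separable interaction whose form factor is non-negative in coordinate space, for which $\hat Vv\le0$. Sign arguments of this kind are familiar from proofs that the effective range is positive; see Ref.~\cite{Germani} and references therein.

By (\ref{mono}), $w$ is non-negative and non-increasing. We define
\be
r_w=\int_0^\infty w\,dr,\qquad \av{r^n}=\frac1{r_w}\int_0^\infty r^nw\,dr,\qquad
\lambda=\frac{\kappa^2+3p^2}{2}\av{r^2}+\frac{2p^4}{3\kappa}\av{r^3}.
\label{lambda}
\ee
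The condition on the range of the force will be $\lambda\le1$.

If the force vanishes beyond $R$, so does $w$. The monotonicity of $w$ then gives $\av{r^n}\le R^n/(n+1)$, and
\be
\lambda\le\frac16\left[(\kappa^2+3p^2)R^2+\frac{p^4R^3}{\kappa}\right].
\label{lamR}
\ee
For the masses (\ref{ref}), $\lambda\le1$ whenever $R\le1.73$ fm.

Forces with a tail can be treated without truncation. Let $V\le0$ and let $r|V|e^{\mu r}$ be non-increasing, as it is for any superposition of attractive Yukawa potentials with masses of at least $\mu$. For $q=rh'-h$, Eq.~(\ref{Sch}) gives
$$
(e^{-2\kappa r}q)'=e^{-2\kappa r}(2\kappa-mr|V|)h .
$$
The right-hand side can change sign only from negative to positive, and $e^{-2\kappa r}q$ vanishes at both ends. Hence $q\le0$, so that $h/r$ is non-increasing, and so is $|V|he^{\mu r}$. From
$$
h'(r)=m\int_0^\infty e^{-2\kappa x}|V(r+x)|h(r+x)\,dx,\qquad 1-h(r)=\int_0^\infty h'(r+x)\,dx
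$$
the same follows for $h'e^{\mu r}$ and then for $(1-h)e^{\mu r}=we^{\beta r}$, where $\beta=\mu+\kappa$. The moments of $w$ therefore do not exceed those of $e^{-\beta r}$. Thus $\av{r^n}\le n!/\beta^n$, and
\be
\lambda\le\frac{\kappa^2+3p^2}{\beta^2}+\frac{4p^4}{\kappa\beta^3}.
\label{lamY}
\ee
For the masses (\ref{ref}), $\lambda\le1$ whenever $\mu\ge0.24$ GeV. This includes the two-pion continuum, which is the lightest hadronic exchange between kaons.

\section{Bounds on the width}

We first bound the gain in normalization. By (\ref{mono}), $v(r')\ge v(r)e^{-\kappa(r'-r)}$ for $r'\ge r$, so that $\int_r^\infty v\,dr'\ge v(r)/\kappa$. Therefore
$$
\left(\int_0^\infty v\,dr\right)^2=2\int_0^\infty dr\,v(r)\int_r^\infty v(r')\,dr'\ge\frac2\kappa\int_0^\infty v^2dr .
$$
Since $\kappa\int v\,dr=1-\kappa r_w$, this reads
\be
\xi\kappa r_w\le\xi-1 .
\label{key}
\ee
In particular $\xi\ge1$.

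Next we bound the loss in the overlap. The quantities $w$, $F_1$ and $F_2$ are non-negative, so Eqs.~(\ref{F}) and (\ref{Kb}) give
\be
\re\frac WF\le\frac{r_w}{|F|^2}\left[F_1\left(1+\frac{p^2\av{r^2}}2\right)+F_2\frac{p^3\av{r^3}}3\right]
=\kappa r_w\,[1-\nu(1-\lambda)],\qquad \nu=\frac{p^2}{\kappa^2+4p^2}.
\label{loss}
\ee
The last bracket is positive because $\nu<1/4$. Combining Eqs.~(\ref{ratio}), (\ref{key}) and (\ref{loss}), we find
$$
\sqrt{\Gamma/\Gamma_0}\ge\xi\left(1-\re\frac WF\right)\ge\xi-(\xi-1)[1-\nu(1-\lambda)]=1+\nu(1-\lambda)(\xi-1).
$$

For the upper bound, note that $dh$ is a probability measure, with weight $h(0)$ at the origin. Hence $\int vK_0\,dr=\int F_x\,dh(x)$, where $F_x=\int_x^\infty e^{-\kappa r}K_0\,dr$. An elementary integration gives
\be
\frac{F_x}{F}=e^{-(\kappa-ip)x}\left[1-ipx\frac{\kappa-ip}{\kappa-2ip}\right],\qquad
\left|\frac{F_x}{F}\right|^2=e^{-2\kappa x}\left[1+2\nu\kappa x+\nu(\kappa^2+p^2)x^2\right].
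\ee
Let $p^2\le18\kappa^2$, which means a binding energy of at least 1.7 MeV, and put $y=\kappa x$. The last bracket is at most $1+y/2+19y^2/4$. On the other hand,
$$
e^{2y}\ge1+2y+2y^2+\tfrac43y^3\ge1+\tfrac12y+(2+2\sqrt2)y^2 ,
$$
and $2+2\sqrt2>19/4$. So $|F_x|\le|F|$ for all $x$, and the average over $x$ obeys the same bound.

We conclude that, for $p^2\le18\kappa^2$, every wave function with the property (\ref{mono}) satisfies
\be
\boxed{\;1+\nu(1-\lambda)\left(\frac{g_S}{g_0}-1\right)\le\sqrt{\frac{\Gamma}{\Gamma_0}}\le\frac{g_S}{g_0}\;}
\label{bounds}
\ee
For $\lambda\le1$ this proves Eq.~(\ref{main}). No expansion in the range has been made. Since $\Gamma\to\Gamma_0$ as $R\to0$, the point-like width is the exact infimum over all these molecules.

Some condition on the range is necessary. The normalized function $2\kappa^{3/2}re^{-\kappa r}$ is a limit of functions obeying (\ref{mono}), and it gives $\Gamma/\Gamma_0=2\kappa^2(\kappa^2+9p^2)/[(\kappa^2+p^2)(\kappa^2+4p^2)]$. This equals $22/35$ at $p^2=6\kappa^2$.

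For a force of short range $R$ we can also determine the size of the correction. Define the effective range at the pole by $\xi^{-2}=1-\kappa r_e$. Up to terms of order $R^2$ one has $W=r_w$ and $r_e=4r_w-2\int w^2dr$. Since $\re(1/F)=(1-\nu)\kappa$, Eq.~(\ref{ratio}) becomes
$$
\Gamma/\Gamma_0=1+\kappa r_e-2(1-\nu)\kappa r_w+O(R^2).
$$
From $0\le w\le1$ it follows that $r_e/4\le r_w\le r_e/2$ to this accuracy. For a purely attractive force $w$ is also convex, because $w''=\kappa^2w-m\hat Vv$. It then lies above its tangents, so that $w^2\le-2w'\int_r^\infty w\,dr'$. Integration by parts with $w(0)=1$ gives $\int w^2dr\le2r_w/3$, that is, $r_w\le3r_e/8$. As a result,
\be
\frac{\Gamma}{\Gamma_0}=1+C\kappa r_e+O(R^2),\qquad
\begin{cases}
\nu\le C\le\frac12(1+\nu)&\mbox{in general},\\[1mm]
\frac14(1+3\nu)\le C\le\frac12(1+\nu)&\mbox{for pure attraction}.
\end{cases}
\label{window}
\ee
For the masses (\ref{ref}) these intervals are $[0.23,0.62]$ and $[0.42,0.62]$.

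Neither interval can be narrowed. The lower ends are reached by a step in $h$ (a hard core with attraction at its edge) and by a linear rise of $h$ (an attractive shell), respectively. The upper end is approached with two shells, when $h$ rises almost to unity near the origin and completes its rise at $R$, so that $\int w^2dr\ll r_w$.

We now let the $\phi$ have a size. The function $(f-1)/(k^2-p^2)$ has no pole, so $K=K_0-\Delta(r)$ with real $\Delta$. For a point-like scalar $F$ is replaced by $X+iF_2$, where $X=F_1-\int e^{-\kappa r}\Delta\,dr$. Suppose that $\Delta\ge0$ and $X\ge0$. For example, $f=(\Lambda^2+p^2)/(\Lambda^2+k^2)$ gives $\Delta=(1+\Lambda r)e^{-\Lambda r}$, and $X\ge0$ for all $\Lambda\ge0.12$ GeV. The first inequality in (\ref{loss}) then holds with $X$ in place of $F_1$. Its right-hand side is at most $\kappa r_w$ if
$$
\kappa X^2-\left(1+\tfrac12p^2\av{r^2}\right)X+F_2\left(\kappa F_2-\tfrac13p^3\av{r^3}\right)\ge0 ,
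$$
and this is true for every $X$ provided that
\be
\left(1+\tfrac12p^2\av{r^2}\right)^2\le4\kappa F_2\left(\kappa F_2-\tfrac13p^3\av{r^3}\right).
\ee
With the moment bounds of Sect.~3, the two sides are 1.40 and 1.44 for $R=1.7$ fm, and 1.27 and 1.45 for $\mu=0.27$ GeV. By Eq.~(\ref{key}), the extended molecule again has at least the width of a point-like one with the same $\phi$ vertex.

Finally, let $f$ be any real function, and add a local coupling $S\phi^{\mu\nu}F_{\mu\nu}$ of arbitrary strength and sign. Such a term represents quark loops and highly virtual kaons. It is real relative to $g_\phi g_S$ by time-reversal invariance. Neither change affects the imaginary part of the overlap, for which Eq.~(\ref{Kb}) gives
$$
F_2-\im W\ge F_2(1-\lambda'\kappa r_w),\qquad \lambda'=\frac{(\kappa^2+p^2)^2\av{r^3}}{6\kappa}.
$$
For $\kappa\le p$ we have $\lambda'\le\lambda$. If also $\lambda\le1$, Eq.~(\ref{key}) yields $\xi(F_2-\im W)\ge F_2$, and therefore
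\be
\Gamma\ge\frac{F_2^2}{|F|^2}\,\Gamma_0=\frac{4p^6}{(\kappa^2+p^2)^2(\kappa^2+4p^2)}\,\Gamma_0 .
\label{floor}
\ee
For the masses (\ref{ref}) the right-hand side is $\frac{27}{52}\Gamma_0=0.31$ keV.

\section{Relativistic kaons}

In view of the objection of Ref.~\cite{AK}, we now derive Eq.~(\ref{main}) in a framework with neither a nonrelativistic reduction nor a multipole expansion. Let $s$ be the squared $K\bar K$ mass in units of $m^2$. We need the two-kaon loop function and its difference quotient,
\be
L(s)=2-2\theta_s\cot\theta_s,\qquad L'(s)=\int_4^\infty\frac{\sqrt{1-4/s'}}{(s'-s)^2}\,ds',\qquad
L(s,c)=\frac{L(s)-L(c)}{s-c}.
\ee
Equation (\ref{I}) can be written as
\be
(a-c)^2I(a,c)=\frac12\int_c^a(a-s)L'(s+i0)\,ds ,
\label{IL}
\ee
since the two sides vanish at $c=a$ and have the same derivative in $c$.

We describe elastic $K\bar K$ scattering by the amplitude $16\pi^2N/D$ \cite{CM}, with
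\be
N(s)=N_0+\int_{-\infty}^{c_0}\frac{d\sigma(c)}{s-c},\qquad
D(s)=D_0-N_0L(s)-\int_{-\infty}^{c_0}d\sigma(c)\,L(s,c).
\label{ND}
\ee
Here $c_0=4-\mu^2/m^2<b$, where $\mu$ is the lightest exchanged mass, and $D_0$ is fixed by $D(b)=0$. The amplitude is unitary, since $\im D=-N\,\im L$. The absence of poles in $D$ expresses the absence of an elementary scalar. We assume $N_0\ge0$ and $d\sigma\ge0$, which is the sign of an attractive Yukawa exchange. The measure $\sigma$ is otherwise arbitrary, as long as the integrals converge.

The $S$-wave amplitude for $\phi\to\gamma K\bar K$ generated by the kaon Born term is proportional to $(a-s)H(s)$, with
\be
H(s)=B(s)+\frac1{D(s)}\left[N_0I(a,s)+\int d\sigma(c)\frac{I(a,s)-I(a,c)}{s-c}\right].
\label{H}
\ee
To verify this, take $a<4$ and continue to $a+i0$ afterwards. For $s>4$ the Born term is $B=\im I/\im L$, so $\im(HD)=0$, as Watson's theorem requires. The second term of $H$ has no left-hand cut and vanishes at infinity. Its contribution to the amplitude vanishes at $s=a$, in accordance with gauge invariance. Equation (\ref{H}) is thus the one-channel form of the unsubtracted Born rescattering amplitude of Ref.~\cite{Hoid}.

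Introduce
$$
d\varrho(c)=\frac{d\sigma(c)}{(b-c)N(b)},\qquad \eta(c)=\frac{L(b,c)}{L'(b)},\qquad \zeta(c)=\frac{I(a,c)}{I(a,b)}.
$$
The measure $\varrho$ is positive with total weight at most one, and $0<\eta<1$ because $L'$ is positive and increasing below threshold. At the pole $-D'(b)=N(b)L'(b)(1-\int\eta\,d\varrho)$, while the bracket in Eq.~(\ref{H}) equals $N(b)I(a,b)(1-\int\zeta\,d\varrho)$. The residues therefore give
\be
g_0^2=\frac{16\pi^2Pm^2}{L'(b)},\qquad \frac{g_S^2}{g_0^2}=\frac1{1-\int\eta\,d\varrho},\qquad
\frac{\Gamma}{\Gamma_0}=\frac{\left|1-\int\zeta\,d\varrho\right|^2}{1-\int\eta\,d\varrho}.
\label{rel}
\ee
In this section $\Gamma_0$ is computed with the full function (\ref{I}) and with this $g_0$, which is the coupling given by the relativistic compositeness condition (cf.\ Ref.~\cite{Branz}). Since $|1-z|^2\ge1-2\,\re z$, the inequality $\Gamma\ge\Gamma_0$ holds for every $\sigma$ if
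\be
\Phi(c)\equiv(b-c)\,[\eta(c)-2\,\re\zeta(c)]\ge0\quad\mbox{for all }c\le c_0 .
\label{Phi}
\ee
We reduce this to conditions at the single point $c_0$.

Put $y=4-c$ and $\delta=a-4$, and assume $y\ge1$ and $\delta\le0.3$. The representation
$$
L'(4-y)=\int_0^\infty\frac{\sqrt x\,dx}{(1+x)^2\sqrt{y(4+xy)}}
$$
shows that $\sqrt y\,L'$ decreases with $y$ and that $yL'$ increases. Above threshold
$$
\re L'=-\frac14\left[\frac1{\cosh^2\ell}+\frac{\ell}{\sinh\ell\cosh^3\ell}\right]\ge-\frac12 .
$$
Splitting the integral (\ref{IL}) at $s=4$, we obtain
$$
2(y+\delta)^2\,\re I(a,c)\ge\left(2\delta y+\frac{2y^2}3\right)L'(c)-\frac{\delta^2}4
=\frac23(y+\delta)^2L'(c)+\frac{2\delta}3\left[(y-\delta)L'(c)-\frac{3\delta}8\right].
$$
The last bracket is positive, because $(y-\delta)L'(c)\ge(1-\delta)L'(3)$ and $L'(3)>L'(0)=1/6$. Hence $\re I(a,c)\ge L'(c)/3$.

By Eq.~(\ref{IL}), $(a-c)^2\,\im I(a,c)$ is a positive constant for $c<4$. If $Y\equiv\re[1/I(a,b)]>0$, it follows that $\re\zeta\ge YL'(c)/3$. Let $t=(b-c)/(a-c)$, which grows as $c$ decreases. For $t\ge1/2$, differentiation with the help of Eq.~(\ref{IL}) gives
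$$
-\Phi'(c)=\frac{L'(c)}{L'(b)}+2(2t-1)\,\re\zeta-tYL'(c)\ge L'(c)\left[\frac1{L'(b)}-\frac{2-t}3Y\right].
$$
Therefore, for $a\le4.3$ and $c_0\le3$, Eq.~(\ref{Phi}) follows from
\be
t(c_0)\ge\frac12,\qquad 0<YL'(b)\le\frac3{2-t(c_0)},\qquad 2\,\re\zeta(c_0)\le\eta(c_0).
\label{cond}
\ee
Table~\ref{trel} shows that these conditions hold for $m_S=970$ and 980 MeV if $\mu=m_\rho$, the scale adopted in Ref.~\cite{KKN}.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$m_S$ [MeV]&$I(a,b)$&$L'(b)$&$t$&$YL'(b)$&$3/(2-t)$&$2\,\re\zeta$&$\eta$&$\Gamma_0$ [keV]\\
\hline
970&$0.458+0.381i$&1.560&0.848&2.01&2.60&0.296&0.319&1.07\\
\hline
980&$0.452+0.589i$&2.342&0.878&1.92&2.67&0.195&0.232&0.58\\
\hline
\end{tabular}
\end{center}
\caption{The quantities in Eq.~(\ref{cond}) for $\mu=770$ MeV. Here $a=4.246$, $c_0=1.580$ and $I(a,c_0)=0.1073+0.0088i$. The widths refer to $P=1/2$.}
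\label{trel}
\end{table}

The upper bound follows as well. In both cases the phase of $I(a,b)$ lies between $30^\circ$ and $60^\circ$, and $I(a,c)$ lies in the first quadrant. Hence $|\zeta|\le2\,\re\zeta\le\eta<1$, and so $|\zeta|^2\le2\,\re\zeta$. This places $\zeta$ in the disc $|1-\zeta|\le1$. The disc is convex and contains the origin, so it also contains $\int\zeta\,d\varrho$. We conclude that Eq.~(\ref{main}) holds for relativistic kaons, for every $N_0\ge0$ and $d\sigma\ge0$.

The bound (\ref{floor}) has a counterpart too. One has $\im I(a,c)=(1-t)^2\,\im I(a,b)$, and $2(1-t)^2\le\eta$ at $c_0$ by Table~\ref{trel}. This persists for $c<c_0$, because $(b-c)(1-t)^2=(a-b)t(1-t)$ falls as $c$ decreases, while $(b-c)\eta$ rises. A real subtraction constant in the bracket of Eq.~(\ref{H}) does not change its imaginary part. For any value of that constant, therefore,
\be
\Gamma\ge\frac{[\im I(a,b)]^2}{|I(a,b)|^2}\,\Gamma_0 ,
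\label{relfloor}
\ee
which is 0.44 keV for $m_S=970$ MeV and 0.36 keV for $m_S=980$ MeV.

\section{Comparison to earlier work and conclusions}

An increase of the width may seem to conflict with Refs.~\cite{KKN,AK}, where the form factor $\beta^2/(k^2+\beta^2)$ reduces the loop. That form factor corresponds to $v=e^{-\kappa r}-e^{-\beta r}$, and Eq.~(\ref{overlap}) gives the loop function
\be
\frac{\pi m}{24}\,\frac{\beta^2}{\beta^2-\kappa^2}\,[F(\kappa)-F(\beta)].
\ee
Multiplied by $a-b$, its real part is 0.16, 0.12 and 0.08 for $\beta=0.8$, 0.3 and 0.2 GeV. This agrees with the values 0.16, 0.116 and 0.079 of Ref.~\cite{AK}. However, if this vertex is supplied with the coupling $g_0$, the total probability of the state is only $\beta^3/(\beta+\kappa)^3$. For the normalized state
\be
\frac\Gamma{\Gamma_0}=\frac{\beta(\beta+\kappa)}{(\beta-\kappa)^2}\left|1-\frac{F(\beta)}{F(\kappa)}\right|^2 .
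\label{hulthen}
\ee
Table~\ref{tmono} shows that restoring the normalization reverses the sign of the effect. The correction is linear in $\kappa/\beta$, and amounts to $+14\%$ at $\beta=0.8$ GeV.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
$\beta$ [GeV]&0.2&0.4&0.6&0.8\\
\hline
$\Gamma/\Gamma_0$ with the coupling kept at $g_0$&0.60&0.79&0.85&0.88\\
Total probability of that state&0.40&0.62&0.72&0.78\\
\hline
$\lambda$&2.80&0.51&0.20&0.10\\
Lower bound from Eq.~(\ref{bounds})&0.45&1.07&1.07&1.06\\
$\Gamma/\Gamma_0$ for the normalized state, Eq.~(\ref{hulthen})&1.47&1.28&1.19&1.14\\
Upper bound from Eq.~(\ref{bounds})&3.22&1.73&1.43&1.31\\
\hline
\end{tabular}
\end{center}
\caption{The monopole vertex for the masses (\ref{ref}) and the values of $\beta$ considered in Ref.~\cite{KKN}.}
\label{tmono}
\end{table}

Ref.~\cite{CIK} obtained 0.17 keV for a molecule bound by the potential $-V_0\exp(-r^2/2r_0^2)$ with $r_0=0.57$ fm. At $3r_0=1.71$ fm this potential has fallen to about one per cent of its depth. If it is cut off there and binds by 10 MeV, Eqs.~(\ref{lamR}) and (\ref{bounds}) give $\Gamma\ge0.60$ keV. This turns the criticism made in Ref.~\cite{KKN} into an inequality which needs no approximate wave function.

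The gain from normalization is known from the photodisintegration of the deuteron, where Bethe and Longmire found the factor $(1-\kappa r_e)^{-1}$ in the electric dipole cross section \cite{BL}. There the $P$ wave is regular and the interior hardly contributes. Here it is singular at the origin, so the loss competes with the gain, as it does in their photomagnetic case. Equations (\ref{key}) and (\ref{loss}) decide this competition to all orders.

It was stressed in Refs.~\cite{AI,AG} that the imaginary part of the kaon loop is almost model independent for given couplings. Equations (\ref{floor}) and (\ref{relfloor}) add that, for a normalized molecule, it cannot fall below its point-like value. These two bounds make no use of the real part, which is the subject of the dispute in Refs.~\cite{AK,Comment}. They still exceed the width found in Ref.~\cite{CIK} by about a factor of two.

Our results concern the kaon loop, and do not replace a fit to the spectra such as those of Refs.~\cite{Moussallam,Hoid}. Other production mechanisms, for example $\phi\to\rho\pi$, are not included, nor are exchange currents beyond those required by gauge invariance. Section~5 keeps only the Born left-hand cut of the production amplitude. It also does not cover a discontinuity $d\sigma$ of varying sign, which an elementary vector exchange produces far from threshold.

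In summary, for the broad classes of forces considered here the finite size of a $K\bar K$ molecule can only increase the width $\phi\to\gamma S$. For a stable molecule of mass 980 MeV the minimum is 0.60 keV in the nonrelativistic treatment and 0.58 keV in the relativistic one, a branching ratio of about $1.4\times10^{-4}$. A direct $\phi\gamma S$ coupling of any strength cannot lower the branching ratio below $0.7\times10^{-4}$.

\section{Appendix: Scalars with a finite width}

We couple the molecule to a light channel, $\pi\pi$ or $\pi\eta$, through a separable interaction, and take the phase space of that channel to be constant near the $K\bar K$ threshold. Eliminating the light channel leaves
\be
\hat H=\frac{k^2}m-(c_R+i)|n\rangle\langle n| ,
\ee
with real $c_R$. The radial form factor $n(r)\ge0$ is arbitrary for $r\le R$ and vanishes beyond $R$. Let $\psi_p$ be the eigenfunction with energy $E_p=-\kappa_p^2/m$, where $\kappa_p=\kappa_1+i\kappa_2$ and $\kappa_{1,2}>0$. The width of the scalar is $\Gamma_S=-2\,\im E_p$.

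If the radiative width for a normalized stable state $u$ is written as ${\cal N}|\int uK_0\,dr|^2$, the mass distribution of the light mesons is
$$
\frac{d\Gamma}{dE}=\frac{\cal N}\pi\left|\int\psi_EK_0\,dr\right|^2,\qquad \psi_E=(E-\hat H)^{-1}n .
$$
The imaginary part of the eigenvalue equation gives $\frac12\Gamma_S\|\psi_p\|^2=|\int n\psi_p\,dr|^2$. Since $\hat H$ equals its transpose, we also have $(E-E_p)\int\psi_p\psi_E\,dr=\int n\psi_p\,dr$. For $E=-z^2/m<0$ the function $\psi_E$ is normalizable, and these two relations give the exact factorization
\be
\frac{d\Gamma}{dE}=\frac{\Gamma_S}{2\pi|E-E_p|^2}\,Z(E)\,\Gamma[\psi_E],\qquad
Z(E)=\frac{\|\psi_E\|^2\|\psi_p\|^2}{|\int\psi_E\psi_p\,dr|^2}.
\label{fact}
\ee
Here $\Gamma[\psi_E]$ is the radiative width for a stable molecule of mass $2m+E$ with wave function $\psi_E/\|\psi_E\|$. This function is proportional to $(k^2+z^2)^{-1}n$ and has the property (\ref{mono}). Section~4, with $z$ in place of $\kappa$, therefore gives $\Gamma[\psi_E]\ge\Gamma_0(E)$ whenever $\lambda\le1$.

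It remains to bound $Z$. The kernel of $(k^2+z^2)^{-1}$ is $\frac12\int_{|r-r'|}^{r+r'}e^{-zx}dx$. Hence $\langle n|(k^2+z^2)^{-1}|n\rangle=\int_0^{2R}e^{-zx}d\tau(x)/x$, with a positive measure $\tau$. The resolvent identity then yields
$$
Z=Z_0\,\vartheta,\qquad Z_0=\frac{|z+\kappa_p|^2}{4z\kappa_1},\qquad
\vartheta=\frac{Q(z,z)\,Q(\kappa_p^*,\kappa_p)}{|Q(z,\kappa_p)|^2},
$$
$$
Q(z_1,z_2)=\int d\tau(x)\,e^{-(z_1+z_2)x/2}\,{\rm shc}\frac{(z_1-z_2)x}2,\qquad {\rm shc}\,y=\frac{\sinh y}y=\frac12\int_{-1}^1e^{yt}dt .
$$
For $2\kappa_2R<\pi$ we have
$$
Q(\kappa_p^*,\kappa_p)\ge\frac{\sin2\kappa_2R}{2\kappa_2R}\,Q(\kappa_1,\kappa_1),\qquad
|Q(z,\kappa_p)|^2\le{\rm shc}^2[(z-\kappa_1)R]\;Q(z,z)\,Q(\kappa_1,\kappa_1).
$$
The first inequality holds because $\sin y/y$ decreases on $[0,\pi]$. The second follows from $|{\rm shc}\,y|\le{\rm shc}(\re y)$ and the Cauchy--Schwarz inequality.

At zero range $\vartheta=1$, and Eq.~(\ref{fact}) becomes the scattering-length distribution $(d\Gamma/dE)_0$ of Ref.~\cite{KKN}. For the same pole position, and at every energy below threshold at which $\lambda\le1$, we thus obtain
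\be
\frac{d\Gamma}{dE}\ge\vartheta\left(\frac{d\Gamma}{dE}\right)_0,\qquad
\vartheta\ge\frac{\sin2\kappa_2R}{2\kappa_2R}\left[\frac{(z-\kappa_1)R}{\sinh[(z-\kappa_1)R]}\right]^2 .
\ee
In particular, the spectrum is not suppressed at first order in the range. For the monopole vertex $n\propto e^{-\beta r}$ one has $\langle n|(k^2+z^2)^{-1}|n\rangle\propto(\beta+z)^{-2}$, and the same steps give exactly $\vartheta=1-|z-\kappa_p|^2/|2\beta+z+\kappa_p|^2$.

As an example, take $\kappa_1=70$ MeV and $\kappa_2\le100$ MeV, as in Ref.~\cite{KKN}, and invariant masses from 900 MeV up to 0.1 MeV below threshold. By Eqs.~(\ref{lamR}) and (\ref{lamY}), $\lambda\le1$ throughout this interval for $R\le1$ fm and for $\beta=0.8$ GeV. The spectrum then exceeds 91\% of the point-like one for every form factor $n\ge0$ with $R=0.5$ fm, 70\% for $R=1$ fm, and 98\% for the monopole.

\end{document}
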